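\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{tabularx}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[sort,numbers]{natbib}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\tdp}{\textsc{Temporally Disjoint Paths}}
\newcommand{\tdw}{\textsc{Temporally Disjoint Walks}}
\newcommand{\AllProbs}{\textsc{Temporally Disjoint (Paths/Walks)}}
\newcommand{\mss}{\textsc{Multidimensional Subset Sum}}
\newcommand{\clique}{\textsc{Clique}}
\newcommand{\cqed}{\hfill$\diamond$}

\title{Why Is It Hard to Find Temporally Disjoint Paths and Walks\\ in a Star?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a temporal graph, every edge is available only at certain time steps, and two walks are temporally disjoint if they are never at one vertex simultaneously. Kunz, Molter, and Zehavi~[IJCAI~'23] proved that connecting given source-sink pairs by temporally disjoint paths or walks is NP-hard, and W[1]-hard for the number of vertices, already on stars. They also proved W[1]-hardness for the number of pairs: for walks on stars, and for paths with the vertex cover number as an additional parameter.

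We give short proofs of all three theorems, assuming only the hardness of \clique. The first follows from a parity argument about dominoes. The other two follow from a single construction, whose correctness comes down to a cycle of three inequalities. The proofs apply unchanged to non-strict temporal paths and walks, a case that Kunz et al.\ left open.
\end{abstract}

\section{Introduction}

Connecting prescribed source-sink pairs of a graph by disjoint paths is a classical NP-hard problem~\cite{Karp75}. With the number of pairs as the parameter, it is fixed-parameter tractable on undirected graphs~\cite{RS95} and W[1]-hard on directed acyclic graphs~\cite{Slivkins10}. On trees it is trivial, since there is no route to choose.

\citet{Klobas23} carried the problem over to temporal graphs, whose edges come and go over time. In their problems \tdp\ and \tdw, two routes may share a vertex provided that they use it at different times. This models multi-agent path finding~\cite{Stern19} in a changing network. Now the timing has to be chosen along with the routes, and \citet{KMZ23} showed that this makes the problems hard even when the underlying graph is a star. The purpose of this paper is to give simple proofs of their hardness theorems.

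\subparagraph{Related Work.}
\citet{Klobas23} showed that \tdp\ is NP-hard for two pairs, but fixed-parameter tractable for the number of pairs on trees. For \tdw\ on general graphs, they showed W[1]-hardness and membership in XP for this parameter. \citet{KMZ23} added the three hardness theorems listed below and two FPT-algorithms. We do not revisit the algorithms. Later work concerns related problems, such as covering a graph by temporally disjoint paths~\cite{CDFK24,Cioni26,Par26} and scheduling fixed routes in networks whose edges expire~\cite{FPR26}. We know of no proofs of the three theorems other than the original ones.

We borrow several ideas. Representing an item by a block of layers, and counting with repeated source-sink pairs, is due to \citet{KMZ23}. So is the idea of selecting a value by releasing one vertex at a chosen time and seizing another at a matching later time, which they use for the path version. The division into selecting and verifying routes is standard~\cite{Slivkins10,FHRV09}. Auxiliary routes that block a vertex at a prescribed time also appear in~\cite{FPR26,Par26}. Finally, \citet{GOR21} proved the W[1]-hardness of \mss\ and used it for static edge-disjoint paths.

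\subparagraph{Our Contribution.}
We start with the first main result of \citet{KMZ23}.
\begin{itemize}
\item On stars, both problems are NP-hard, and W[1]-hard for the number of vertices (Theorem~\ref{thm:vertices}).
\end{itemize}
The original proof interleaves the time labels of all bins of a \textsc{Unary Bin Packing} instance and needs dummy walks to keep an item from being spread over several bins. It also relies on the W[1]-hardness of that problem, a substantial theorem of \citet{JKMS13}. In our proof, an item is an interval of odd length that can be tiled in just two ways. We give the whole argument, starting from \clique.

The other two theorems take the number of source-sink pairs as (part of) the parameter.
\begin{itemize}
\item On stars, \tdw\ is W[1]-hard for the number of pairs (Theorem~\ref{thm:walks}).
\item \tdp\ is W[1]-hard for the number of pairs plus the vertex cover number of the underlying graph (Theorem~\ref{thm:paths}).
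\end{itemize}
In~\cite{KMZ23}, these are proved by two separate reductions with eight lemmas in total. The reduction for walks has nine families of non-terminal leaves. It selects each clique vertex by two interlocked walks, whose possible deviations have to be tracked step by step. Our reduction has two families of non-terminal leaves and needs one lemma. A vertex is selected by a single walk that makes a single detour from the center. The theorem on paths then follows by splitting the center.

\section{Preliminaries and Problem Definition}\label{sec:prelims}

We write $[a,b]\coloneqq\{a,a+1,\ldots,b\}$ and $[b]\coloneqq[1,b]$, and we use the model of~\cite{KMZ23}. A \emph{temporal graph} $\TG=(V,E_1,\ldots,E_T)$ has one set $E_t$ of undirected edges, called a \emph{layer}, for each time step $t\in[T]$. Its \emph{underlying graph} is $(V,E_1\cup\dots\cup E_T)$.

A \emph{temporal $(v_0,v_h)$-walk} is a sequence of \emph{transitions} $(v_{i-1},v_i,t_i)$, $i\in[h]$, with $\{v_{i-1},v_i\}\in E_{t_i}$ and $t_1<\dots<t_h$. It is a \emph{temporal path} if $v_0,\ldots,v_h$ are distinct. The walk \emph{occupies} $v_0$ at time $t_1$, the vertex $v_i$ throughout $[t_i,t_{i+1}]$ for $0<i<h$, and $v_h$ at time $t_h$. In particular, it occupies both endpoints of a transition at the time of that transition. Two walks are \emph{temporally disjoint} if there is no time at which they occupy a common vertex.

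\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\AllProbs\\[5pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & A temporal graph $\TG$ on a vertex set $V$ and a multiset $S$ of pairs from $V\times V$.\\
Question: & Can one choose a temporal $(s,z)$-(path/walk) for each $(s,z)\in S$ so that any two of them are temporally disjoint?
\end{tabularx}
\end{minipage}}\end{center}

Such a choice is a \emph{solution}. The \emph{non-strict} variants only require $t_1\le\dots\le t_h$. All solutions that we construct are strict, and we never use strictness when we analyze a given solution. Hence, our proofs cover both settings.

A \emph{temporal star} is a temporal graph whose underlying graph is a star. We always call its center~$c$. The \emph{labels} of a leaf $\ell$ are the times $t$ with $\{c,\ell\}\in E_t$. A walk is \emph{parked} at $\ell$ at time~$t$ if it has consecutive transitions $(c,\ell,t')$ and $(\ell,c,t'')$ with $t'<t<t''$. In that case, it occupies $\ell$ at time $t$, and $t'$ and $t''$ are two different labels of $\ell$. The definitions immediately give the following.
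\begin{itemize}
\item[$(*)$] At every time from its first to its last transition, a walk in a temporal star occupies $c$ or is parked.
\end{itemize}

In \clique, we are given a simple graph $H$ on the vertex set $[n]$ and an integer $k\in[n]$, and we ask for $k$ pairwise adjacent vertices. This problem is NP-hard~\cite{Karp72} and W[1]-hard for the parameter~$k$~\cite{DF95}. We use no other result without proof.

\section{Parameterized Hardness of \AllProbs}\label{sec:hardness}

We begin with the parameter $|V|$. We turn to the parameter $|S|$ for walks in Section~\ref{sec:walks} and derive the result for paths from it in Section~\ref{sec:paths}.

\begin{theorem}[{\cite[Theorem~1]{KMZ23}}]\label{thm:vertices}
Both \tdp\ and \tdw\ are NP-hard, and W[1]-hard for the parameter $|V|$, even on temporal stars.
\end{theorem}

We go through \mss. Its input consists of vectors $a_1,\ldots,a_m$ and $\tau$ in $\mathbb{N}_0^D$, written in unary. The question is whether $\sum_{i\in I}a_i=\tau$ for some $I\subseteq[m]$. Its hardness is known~\cite{GOR21}. For completeness, we include a variant of the proof that needs no Sidon sequences.

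\begin{lemma}\label{lem:mss}
\clique\ reduces in polynomial time to \mss\ with $D=k^2$.
\end{lemma}
\begin{proof}
We write vectors as $k\times k$ matrices, with unspecified entries equal to $0$. The target $\tau$ is $1$ on the diagonal and $2n$ elsewhere. For $i\in[k]$ and $v\in[n]$, the matrix $A_i^v$ is $1$ at $(i,i)$ and $v$ in the rest of row $i$. For $i<j$ and each ordered pair $(u,v)$ of adjacent vertices, the matrix $B_{ij}^{uv}$ is $2n-u$ at $(i,j)$ and $2n-v$ at $(j,i)$.

If $v_1,\ldots,v_k$ form a clique, then the matrices $A_i^{v_i}$ and $B_{ij}^{v_iv_j}$ sum to $\tau$. Conversely, consider a selection with sum $\tau$. Because of the diagonal, it contains exactly one matrix $A_i^{v_i}$ for each $i$. For $i<j$, the selected matrices $B_{ij}^{uv}$ contribute $2n-v_i\in[n,2n-1]$ to the entry $(i,j)$. Each contributes at least $n$, so exactly one is selected. The entries $(i,j)$ and $(j,i)$ give $u=v_i$ and $v=v_j$. Thus $v_i$ and $v_j$ are adjacent.
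\end{proof}

The idea of the reduction to temporal stars is to keep the center busy at every time step. A walk between two leaves then covers two consecutive steps, like a domino. Each vector gets a block of odd length, in which the dominoes are either all pushed to the left or all pushed to the right; see Figure~\ref{fig:block}.

\begin{construction}\label{con:vertices}
Given $a_1,\ldots,a_m,\tau\in\mathbb{N}_0^D$, let $N_j\coloneqq\sum_i a_i(j)$. We assume that $\tau(j)\le N_j$ for all~$j$, as the answer is no otherwise, and we discard the coordinates with $N_j=0$.

The star has the center $c$ and the leaves $r,d,q_1,\ldots,q_D$. Its time steps are divided into $m$ consecutive \emph{blocks}. Block $i$ has $2\sum_j a_i(j)+1$ layers, whose \emph{positions} we number starting from $1$.
\begin{itemize}
\item Each layer in an odd position contains $\{c,r\}$. The first and the last one also contain $\{c,d\}$.
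\item Each layer in an even position contains a single edge. For each $j\in[D]$, exactly $a_i(j)$ of these layers contain $\{c,q_j\}$.
\end{itemize}
The multiset $S$ consists of $m$ copies of $(d,c)$ and, for each $j\in[D]$, of $\tau(j)$ copies of $(r,q_j)$ and $N_j-\tau(j)$ copies of $(q_j,r)$.\cqed
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.4cm,y=.8cm]
\foreach \pos/\lab in {1/{r,d},2/{q_1},3/{r},4/{q_1},5/{r},6/{q_2},7/{r,d}}
  {\node at (\pos,2) {$\lab$};}
\node[left] at (.4,2) {neighbors of $c$};
\node[left] at (.4,1) {$i\in I$};
\node[left] at (.4,0) {$i\notin I$};
\foreach \xa/\xb/\row/\lab in {1/2/1/{r\to q_1},3/4/1/{r\to q_1},5/6/1/{r\to q_2},7/7/1/{d\to c},1/1/0/{d\to c},2/3/0/{q_1\to r},4/5/0/{q_1\to r},6/7/0/{q_2\to r}}
  {\draw[rounded corners,fill=gray!15] (\xa-.46,\row-.38) rectangle (\xb+.46,\row+.38);
   \node at (.5*\xa+.5*\xb,\row) {$\lab$};}
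\end{tikzpicture}
\caption{The block of the vector $a_i=(2,1)$ in Construction~\ref{con:vertices} and its two tilings. Time runs from left to right.}
\label{fig:block}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Construction~\ref{con:vertices} takes polynomial time and has $|V|=D+3$. By Lemma~\ref{lem:mss}, it suffices to show that a set $I$ with $\sum_{i\in I}a_i=\tau$ yields a solution consisting of paths, and that a solution consisting of walks yields such a set.

$(\Rightarrow)$: If $i\in I$, send paths of length two through the positions $\{1,2\},\{3,4\},\ldots$ of block $i$, and use the last position for a $(d,c)$-path. For each $j$, this gives $a_i(j)$ paths from $r$ to $q_j$. If $i\notin I$, use the first position for a $(d,c)$-path, and send paths through $\{2,3\},\{4,5\},\ldots$. This gives $a_i(j)$ paths from $q_j$ to $r$. Together, these paths connect exactly the pairs in $S$, and their time spans are disjoint.

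$(\Leftarrow)$: We assign to each walk of a solution a \emph{tile}, a set of time steps at which it occupies $c$. If an $(r,q_j)$-walk first enters $q_j$ at time $t$, then its tile is $\{t-1,t\}$. The walk does occupy $c$ at both times, because it came to $c$ along another edge, and $E_t$ contains no other edge. Symmetrically, if a $(q_j,r)$-walk last leaves $q_j$ at time $t$, then its tile is $\{t,t+1\}$. In both cases $t$ has an even position, so the tile lies within one block. The tile of a $(d,c)$-walk consists of its starting time, which is the first or last step of a block.

The tiles are disjoint and have total size $m+2\sum_jN_j=T$, so they partition $[T]$. Each of the $m$ blocks has odd length. It therefore contains at least one, and hence exactly one, of the $m$ singleton tiles. Let $I$ be the set of blocks in which the singleton comes last. If $i\in I$, then all other tiles of block $i$ end in even positions, so exactly $a_i(j)$ of them belong to $(r,q_j)$-walks. If $i\notin I$, then the singleton comes first and all other tiles end in odd positions, so none belongs to an $(r,q_j)$-walk. Counting the $(r,q_j)$-walks gives $\sum_{i\in I}a_i(j)=\tau(j)$ for every $j$.
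\end{proof}

\subsection{Parameterized Hardness of \tdw}\label{sec:walks}

In this section, the number of pairs is small and the number of leaves is large.

\begin{theorem}[{\cite[Theorem~8]{KMZ23}}]\label{thm:walks}
\tdw\ is W[1]-hard for the parameter $|S|$, even on temporal stars.
\end{theorem}

We reduce from \clique. Time is divided into $2k$ phases. In each phase, a \emph{selector} walk holds the center at the beginning and at the end, but has to step aside for a \emph{barrier} walk in the middle. The leaf to which it retreats selects a vertex of $H$. A \emph{verifier} walk can get through a phase only by following this choice. There is one verifier for each combination of one of the first $k$ phases with one of the last $k$ phases; see Figure~\ref{fig:phases}.

\begin{construction}\label{con:walks}
Let $(H,k)$ be an instance of \clique. The time steps of the temporal star $\TG$ form $2k$ consecutive \emph{phases}. Phase $p$ consists, in this order, of
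\[
\alpha_p,\quad L_p^1,\ldots,L_p^n,\quad \mu_p,\quad R_p^1,\ldots,R_p^n,\quad \omega_p,
\]
where $\alpha_p,\mu_p,\omega_p$ are single time steps and each $L_p^v$ and $R_p^v$ is a \emph{slot} of $2k+2$ consecutive time steps. We first add the terminals.
\begin{itemize}
\item For $p\in[2k]$, add leaves $g_p,b_p,g'_p$ whose only labels are $\alpha_p,\mu_p,\omega_p$, respectively. Add the \emph{selector} pair $(g_p,g'_p)$ and the \emph{barrier} pair $(b_p,c)$ to $S$.
\item For $i\in[k]$, add a leaf $s_i$ with label set $\bigcup_vL_i^v$ and a leaf $z_i$ with label set $\bigcup_vR_{k+i}^v$. For all $i,j\in[k]$, add the \emph{verifier} pair $(s_i,z_j)$ to $S$.
\end{itemize}
To \emph{link} two slots $X$ and $Y$ means to add, for each $(t,t')\in X\times Y$, a leaf with label set $\{t,t'\}$.
\begin{itemize}
\item For $p\in[2k]$ and $v\in[n]$, link $L_p^v$ and $R_p^v$. The new leaves are the \emph{vertex leaves} of $v$ in phase~$p$.
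\item For $i,j\in[k]$ and $u,v\in[n]$, link $R_i^u$ and $L_{k+j}^v$ if $i=j$ and $u=v$, or if $i\ne j$ and $\{u,v\}$ is an edge of $H$. The new leaves are the \emph{edge leaves}.\cqed
\end{itemize}
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\foreach \off/\ph/\val in {0/{i}/{x_i},8/{k+j}/{y_j}}{
\begin{scope}[xshift=\off cm]
\fill[gray!25] (1,-.15) rectangle (2.2,.15);
\fill[gray!25] (4.2,-.15) rectangle (5.4,.15);
\draw (0,0)--(6.4,0);
\draw[blue,line width=2.5pt] (0,0)--(1,0) (5.4,0)--(6.4,0);
\draw[blue,thick,dashed] (1,0) to[bend left=55] (5.4,0);
\draw[red,line width=2.5pt] (1.45,0)--(1.75,0) (4.65,0)--(4.95,0);
\draw[red,thick] (1.75,0) to[bend left=45] (4.65,0);
\fill (3.2,0) circle (2.5pt);
\node at (0,-.55) {$\alpha_{\ph}$};
\node at (1.6,-.55) {$L_{\ph}^{\val}$};
\node at (3.2,-.55) {$\mu_{\ph}$};
\node at (4.8,-.55) {$R_{\ph}^{\val}$};
\node at (6.4,-.55) {$\omega_{\ph}$};
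\end{scope}}
\draw[dotted] (6.4,0)--(8,0);
\draw[red,thick] (4.95,0) to[bend left=55] node[above,black] {\small edge leaf} (9.45,0);
\draw[red,thick,->] (1.1,1.1) node[above,black] {$s_i$} -- (1.45,.08);
\draw[red,thick,->] (12.95,.08) -- (13.3,1.1) node[above,black] {$z_j$};
\end{tikzpicture}
\caption{Phases $i$ and $k+j$ of Construction~\ref{con:walks}, with their selectors (blue, dashed arcs), their barriers (black dots), and the verifier for $(s_i,z_j)$ (red, solid arcs). The horizontal line shows the center over time. Each arc is a detour to a leaf.}
\label{fig:phases}
\end{figure}

We call the walks of a solution selectors, barriers, and verifiers, according to their pairs. The next lemma says that verifiers obey selectors.

\begin{lemma}\label{lem:obey}
For every solution of $(\TG,S)$, there are $x_1,\ldots,x_k,y_1,\ldots,y_k\in[n]$ such that, for all $i,j\in[k]$, the verifier for $(s_i,z_j)$
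\begin{itemize}
\item[(a)] is parked at time $\omega_i$ at an edge leaf that it entered during $R_i^{x_i}$, and
\item[(b)] is parked at time $\alpha_{k+j}$ at an edge leaf that it leaves during $L_{k+j}^{y_j}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $P$ be the verifier and let $Q$ be the selector of phase $i$. Both start in phase $i$ before $\mu_i$ and end after $\mu_i$. At time $\mu_i$, the barrier occupies $c$, so both are parked by $(*)$. The only leaves with a label in $[\alpha_i,\mu_i-1]$ and a label after $\mu_i$ are the vertex leaves of phase $i$. Say that $Q$ is parked at a vertex leaf of $x_i$ and $P$ at a vertex leaf of $u$. Note that $x_i$ does not depend on $j$.

At time $\omega_i$, the selector $Q$ occupies $c$. So $P$ is parked at a leaf with one label in phase $i$ and one in a later phase. This is an edge leaf, and $P$ entered it during some slot $R_i^w$. It remains to show that
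\[
x_i\le u\le w\le x_i.
\]
\begin{itemize}
\item The only leaf with two labels in $[\alpha_i,\mu_i]$ is $s_i$. By $(*)$, the selector $Q$ therefore occupies $c$ or $s_i$ at all times from $\alpha_i$ until it enters its vertex leaf. The first transition of $P$ needs both $c$ and~$s_i$, so it comes later. Hence $x_i\le u$.
\item The verifier $P$ leaves its vertex leaf during $R_i^u$ and subsequently enters its edge leaf during~$R_i^w$. Hence $u\le w$.
\item No leaf has two labels in $[\mu_i,\omega_i]$. By $(*)$, the selector $Q$ therefore occupies $c$ from its return during $R_i^{x_i}$ until $\omega_i$. So $P$ enters its edge leaf before this return. Hence $w\le x_i$.
\end{itemize}

(b) This is the same argument with time reversed, in phase $k+j$ and with $z_j$ in place of $s_i$. At time $\mu_{k+j}$, the selector of this phase and $P$ are parked at vertex leaves of some $y_j$ and $u$, respectively. At time $\alpha_{k+j}$, the verifier $P$ is parked at an edge leaf, which it leaves during some slot $L_{k+j}^w$. From its return until $\omega_{k+j}$, the selector occupies $c$ or $z_j$, so $P$ ends earlier and $y_j\ge u$. The order of the transitions of $P$ gives $u\ge w$. From $\alpha_{k+j}$ until it enters its vertex leaf, the selector occupies $c$, so $w\ge y_j$. Thus $w=y_j$.
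\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
Construction~\ref{con:walks} takes polynomial time and has $|S|=k^2+4k$. We show that $(\TG,S)$ has a solution if and only if $H$ has a clique of size $k$.

$(\Rightarrow)$: Every edge leaf has one label before $\omega_k$ and one label after $\omega_k$. Hence, the two edge leaves in Lemma~\ref{lem:obey} coincide: each is the leaf at which the verifier is parked at time $\omega_k$. So $R_i^{x_i}$ and $L_{k+j}^{y_j}$ are linked for all $i,j\in[k]$. For $i=j$, this says that $x_j=y_j$. For $i\ne j$, it then says that $x_i$ and $x_j$ are adjacent. Thus $x_1,\ldots,x_k$ form a clique.

$(\Leftarrow)$: Let $v_1,\ldots,v_k$ form a clique, and put $v_{k+i}\coloneqq v_i$, $L_p\coloneqq L_p^{v_p}$, and $R_p\coloneqq R_p^{v_p}$. We describe each walk by its \emph{stays}, the time intervals during which it occupies $c$. The barrier of phase $p$ is the single transition $(b_p,c,\mu_p)$. The selector of phase $p$ gets the stays $[\alpha_p,\min L_p]$ and $[\max R_p,\omega_p]$. Split the $2k$ inner steps of each slot into $k$ intervals of two steps. The verifier for $(s_i,z_j)$ gets four stays: the $j$-th interval of $L_i$ and of $R_i$, and the $i$-th interval of $L_{k+j}$ and of $R_{k+j}$.

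Each selector and verifier comes from its source at the beginning of its first stay and goes to its sink at the end of its last stay. Between a stay that ends at $t$ and the next one, which begins at~$t'$, it waits at the leaf with label set $\{t,t'\}$. This leaf exists, since $L_p$ is linked to $R_p$ and, by the clique property, $R_i$ is linked to $L_{k+j}$.

All stays are pairwise disjoint, so no two walks meet at $c$. Neither do they meet at a leaf. A walk occupies a terminal leaf only while it also occupies $c$, and two walks that used the same vertex leaf or edge leaf would both occupy $c$ at its first label.
\end{proof}

\subsection{Parameterized Hardness of \tdp}\label{sec:paths}

The walks that we just constructed repeat no vertex except $c$, and they visit $c$ at most once in each half of a phase. Giving each half its own center therefore turns them into paths.

\begin{theorem}[{\cite[Theorem~2]{KMZ23}}]\label{thm:paths}
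\tdp\ is W[1]-hard for the parameter $|S|$ plus the vertex cover number of the underlying graph.
\end{theorem}

\begin{construction}\label{con:paths}
Take $(\TG,S)$ from Construction~\ref{con:walks} and partition its time steps into the $4k$ \emph{halves} $[\alpha_p,\mu_p]$ and $[\mu_p+1,\omega_p]$. Replace $c$ by one vertex $c_J$ for each half $J$. In each layer $E_t$ with $t\in J$, replace every edge $\{c,\ell\}$ by $\{c_J,\ell\}$. Replace each barrier pair $(b_p,c)$ by $(b_p,c_J)$, where $\mu_p\in J$. Call the result $(\TG',S')$.\cqed
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Construction~\ref{con:paths} takes polynomial time, we have $|S'|=k^2+4k$, and the $4k$ vertices $c_J$ form a vertex cover. We show that $(\TG',S')$ has a solution consisting of paths if and only if $H$ has a clique of size $k$.

$(\Rightarrow)$: A vertex $c_J$ can be occupied only at times in $J$, and the halves are disjoint. So merging all $c_J$ back into $c$ creates no collision and yields a solution of $(\TG,S)$ consisting of walks. By the proof of Theorem~\ref{thm:walks}, the graph $H$ has a clique of size $k$.

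$(\Leftarrow)$: Take the walks built from a clique in the proof of Theorem~\ref{thm:walks}. Each stay lies within one half $J$, and we move it from $c$ to $c_J$. The walks remain temporally disjoint. No walk has two stays in the same half or visits a leaf twice, so they are temporal paths in $\TG'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We derived the three hardness theorems of \citet{KMZ23} from the hardness of \clique, using one parity argument and one cycle of inequalities. The proofs give slightly more than the original statements. They cover the non-strict setting, which confirms the hardness part of the conjecture at the end of~\cite{KMZ23}. Moreover, Theorem~\ref{thm:walks} remains true if each walk may have at most eight transitions, whereas the selecting walks of the original reduction have unbounded length.

Our reductions increase the parameter quadratically. This does not matter for W[1]-hardness, but it does for running-time lower bounds under the Exponential Time Hypothesis. For the parameter $|V|$, the original route through \textsc{Unary Bin Packing} is better in this respect. For the parameter $|S|$, we ask the following.
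\begin{itemize}
\item Does the Exponential Time Hypothesis exclude an algorithm for \tdw\ on temporal stars with running time $f(|S|)\cdot|\TG|^{o(|S|)}$, where $|\TG|$ is the size of the temporal graph?
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Chakraborty et~al.(2024)]{CDFK24}
D.~Chakraborty, A.~Dailly, F.~Foucaud, and R.~Klasing.
Algorithms and complexity for path covers of temporal DAGs.
In \emph{Proceedings of MFCS 2024}, LIPIcs 306, Article 38, 2024.

\bibitem[Cioni et~al.(2026)]{Cioni26}
L.~Cioni, S.~Kanellopoulos, E.~Nemery, A.~Pagourtzis, C.~Pergaminelis, and M.~Vasilakis.
Temporal path covers: Dilworth properties and parameterized complexity.
arXiv:2607.00118, 2026.

\bibitem[Downey and Fellows(1995)]{DF95}
R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoretical Computer Science}, 141:109--131, 1995.

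\bibitem[Fellows et~al.(2009)]{FHRV09}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoretical Computer Science}, 410(1):53--61, 2009.

\bibitem[Fluschnik et~al.(2026)]{FPR26}
T.~Fluschnik, A.~Pucic, and M.~Renken.
Smooth routing in decaying trees.
arXiv:2603.23504, 2026.

\bibitem[Ganian et~al.(2021)]{GOR21}
R.~Ganian, S.~Ordyniak, and M.~S. Ramanujan.
On structural parameterizations of the edge disjoint paths problem.
\emph{Algorithmica}, 83:1605--1637, 2021. arXiv:1711.02076.

\bibitem[Jansen et~al.(2013)]{JKMS13}
K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter.
Bin packing with fixed number of bins revisited.
\emph{Journal of Computer and System Sciences}, 79(1):39--49, 2013.

\bibitem[Karp(1972)]{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

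\bibitem[Karp(1975)]{Karp75}
R.~M. Karp.
On the computational complexity of combinatorial problems.
\emph{Networks}, 5(1):45--68, 1975.

\bibitem[Klobas et~al.(2023)]{Klobas23}
N.~Klobas, G.~B. Mertzios, H.~Molter, R.~Niedermeier, and P.~Zschoche.
Interference-free walks in time: Temporally disjoint paths.
\emph{Autonomous Agents and Multi-Agent Systems}, 37(1):1, 2023.

\bibitem[Kunz et~al.(2023)]{KMZ23}
P.~Kunz, H.~Molter, and M.~Zehavi.
In which graph structures can we efficiently find temporally disjoint paths and walks?
In \emph{Proceedings of IJCAI 2023}, pages 180--188, 2023. Theorem numbers refer to the full version, arXiv:2301.10503.

\bibitem[Par(2026)]{Par26}
A.~Par.
Tight hardness for temporal path covers at vertex-cover number two.
arXiv:2609.13877, 2026.

\bibitem[Robertson and Seymour(1995)]{RS95}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
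\emph{Journal of Combinatorial Theory, Series B}, 63(1):65--110, 1995.

\bibitem[Slivkins(2010)]{Slivkins10}
A.~Slivkins.
Parameterized tractability of edge-disjoint paths on directed acyclic graphs.
\emph{SIAM Journal on Discrete Mathematics}, 24(1):146--157, 2010.

\bibitem[Stern et~al.(2019)]{Stern19}
R.~Stern et~al.
Multi-agent pathfinding: Definitions, variants, and benchmarks.
In \emph{Proceedings of SoCS 2019}, 2019.

\end{thebibliography}

\end{document}
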